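\documentclass[10pt,a4paper]{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\title[Global surfaces of section by averaging]{A note on global surfaces of section and time averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathscr{P}}
\newcommand{\GL}{\mathrm{GL}_2^+(\R)}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\begin{document}

\begin{abstract}
We give a short proof of Hryniewicz's criterion for a link of periodic orbits to bound a global surface of section in a given homology class. The link is written as the zero set of a complex-valued function, and the phase of this function is corrected by an explicit time average. The proof uses no blow-up, no currents and no Hahn-Banach theorem.
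\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented smooth $3$-manifold, and let $\phi^t$ be the flow of a smooth vector field $X$ on $M$. Schwartzman~\cite{schwartzman} discovered that the existence of a closed cross section is decided by the way invariant measures pair with cohomology classes. This note concerns the corresponding result for sections with boundary, in the form given to it by Hryniewicz~\cite{H}.

\begin{definition}
A compact embedded surface $\Sigma\subset M$ is a {\it global surface of section} if its boundary is a (possibly empty) union of periodic orbits, $X$ is transverse to $\Sigma\setminus\partial\Sigma$, and the trajectory of each point of $M\setminus\partial\Sigma$ meets $\Sigma$ at some positive time and at some negative time. We co-orient $\Sigma$ by $X$, and this orients it.
\end{definition}

Fix a link $L\subset M$ made of periodic orbits; it may be empty. An {\it open book decomposition} with binding $L$ is a smooth fibration $M\setminus L\to\R/2\pi\Z$ which, near each component of $L$, is the angular coordinate of a smooth tubular neighborhood. Its {\it pages} are the closures of the fibers. A {\it Seifert surface} for $L$ is a compact connected oriented embedded surface with boundary $L$.

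For $b\in H_2(M,L;\Z)$, let $y^b\in H^1(M\setminus L;\R)$ be the class that counts algebraic intersections of loops with $b$. Write $\Pp_\phi(M\setminus L)$ for the set of invariant Borel probability measures on $M\setminus L$. Each such measure $\mu$ has an {\it intersection number} $\mu\cdot y^b$, and each component $\gamma\subset L$ has a {\it rotation number} $\rho^{y^b}(\gamma)$. Both are recalled in Section~\ref{sec_numbers}.

\begin{theorem}[{Hryniewicz~\cite[Theorem~1.3]{H}}]\label{thm_main}
Suppose that $b\in H_2(M,L;\Z)$ is the class of a Seifert surface for $L$, and consider three statements.
\begin{itemize}
\item[(i)] Some global surface of section has boundary $L$ and class $b$.
\item[(ii)] $L$ is the binding of an open book decomposition whose pages are connected global surfaces of section of class $b$.
\item[(iii)] Both of these conditions are satisfied:
\begin{itemize}
\item[(a)] every component $\gamma$ of $L$ has $\rho^{y^b}(\gamma)>0$;
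\item[(b)] every $\mu\in\Pp_\phi(M\setminus L)$ has $\mu\cdot y^b>0$.
\end{itemize}
\end{itemize}
Then (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i). The implication (i) $\Rightarrow$ (iii) holds under the $C^\infty$-generic assumption
\begin{itemize}
\item[(H)] every component $\gamma$ of $L$ with $\rho^{y^b}(\gamma)=0$ is hyperbolic.
\end{itemize}
\end{theorem}

Assumption (H) is the one used in~\cite{H}. It is generic by the Kupka-Smale theorem, according to which all periodic orbits are hyperbolic for a residual set of smooth vector fields~\cite[\S 7.2]{KH}.

Theorem~\ref{thm_main} refines work of Fried~\cite{fried} and is inspired by the exposition of Ghys~\cite{ghys}. A variant for real classes and Birkhoff sections is~\cite[Theorem~A.1]{CDHR}. The proof in~\cite{H} follows Sullivan~\cite{sullivan}. It blows $L$ up, studies a cone of currents on the resulting manifold, obtains a closed $1$-form from a refined Hahn-Banach theorem and the reflexivity of the space of forms, and then analyzes the leaves of this form along the boundary tori.

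The proof below stays on $M$. We write $L=F^{-1}(0)$ for a smooth map $F:M\to\C$ whose argument represents $y^b$. By (a) and some linear algebra in the plane, $F$ can be chosen so that $\arg F$ increases along the flow near $L$. The speed $X(\arg F)$ then extends to a lower semicontinuous function on $M$ which is positive on $L$. By (b), a time average of a smooth function lying below it gives $h\in C^\infty(M)$ such that $\arg(e^{ih}F)$ increases along the flow everywhere on $M\setminus L$. This argument is the open book. Because $h$ is smooth across $L$, no further work is needed at the binding. The converse is also shortened: (b) becomes a counting identity, with no estimate on return times, and (a) follows from one comparison argument covering saddles, sinks and sources.

Several ingredients are borrowed. Averaging along the flow to produce closed cross sections is a method of Fuller~\cite{fuller}; see also the introduction of~\cite{marty}. For $L=\emptyset$ our construction reduces to it. The passage from invariant measures to uniform time averages is the Krylov-Bogolyubov argument, as in the semi-uniform ergodic theorems of Schreiber~\cite{schreiber} and Sturman and Stark~\cite{SS}. Lemma~\ref{lemma_turn} rests on an elementary fact about positive paths of $2\times2$ matrices, a subject treated in general by Lalonde and McDuff~\cite{LM}. The crossing argument for (a), by means of a trajectory asymptotic to $\gamma$, starts from the same idea as in~\cite{H}. Our contribution is the way these tools are combined in the presence of a binding. No lemma from the works just mentioned is assumed.

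\section{Defining maps, intersection numbers and rotation numbers}\label{sec_numbers}

We identify $\C$ with $\R^2$ and write $z\wedge z'=\im(\bar zz')$. A nowhere vanishing curve $z(t)$ then satisfies $\frac{d}{dt}\arg z=(z\wedge\dot z)/|z|^2$. The class $b$ is as in Theorem~\ref{thm_main}.

\subsection{Defining maps}

\begin{definition}
A {\it defining map} is a smooth map $F:M\to\C$ such that $0$ is a regular value, $F^{-1}(0)=L$, and $\frac{1}{2\pi}d\arg F$ represents $y^b$. Its {\it angular speed} is the smooth function $w_F=X(\arg F)$ on $M\setminus L$.
\end{definition}

The Pontryagin-Thom construction provides such maps.

\begin{lemma}\label{lemma_PT}
Let $S$ be a compact oriented embedded surface with boundary $L$ and class $b$. There is a defining map $F$ such that $S=F^{-1}([0,\infty))$ and $d(\im F)$ gives the co-orientation of $S$.
\end{lemma}

\begin{proof}
Add a collar to $S$ to get an embedded surface $S'$ without boundary. Choose $f:S'\to\R$ smooth, with $0$ as a regular value, $S=\{f\geq0\}$ and $L=\{f=0\}$. Take a tubular neighborhood $S'\times\R$ whose second coordinate $s$ increases along the co-orientation. Let $\chi:M\to[0,1]$ be smooth, compactly supported in this neighborhood and equal to $1$ near $S$, and set
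\[
F=\chi\,(f+is)+\chi-1 .
\]
If $F\in[0,\infty)$ at some point then $\chi>0$, $s=0$ and $f\geq0$ there, so the point is in $S$. Near $S$ we have $F=f+is$. Hence $F^{-1}([0,\infty))=S$, $F^{-1}(0)=L$, and $0$ is a regular value. The degree of $\arg F$ along a loop in $M\setminus L$ is the signed number of its crossings with $S$, so $\frac1{2\pi}d\arg F$ represents $y^b$.
\end{proof}

Let $F$ be a defining map and $\gamma$ a component of $L$, with primitive period $T$. Extend the time parameter $t\in\R/T\Z$ of $\gamma$ smoothly to a neighborhood. Then $t$ and $z=F$ are tubular coordinates around $\gamma$, in which the flow reads
\begin{equation}\label{eq_local}
\dot t=1+O(|z|),\qquad \dot z=A(t)z+O(|z|^2)
\end{equation}
for a smooth $T$-periodic real $2\times2$ matrix $A(t)$. Therefore
\begin{equation}\label{eq_speed}
w_F=\frac{z\wedge A(t)z}{|z|^2}+O(|z|).
\end{equation}
In particular $w_F$ is bounded on $M\setminus L$.

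\subsection{Intersection numbers}

Let $\mu\in\Pp_\phi(M\setminus L)$. By Poincar\'e recurrence, for $\mu$-almost every $x$ there are times $t_n\to+\infty$ with $\phi^{t_n}(x)\to x$. Close up the arc $\phi^{[0,t_n]}(x)$ inside a contractible neighborhood of $x$ in $M\setminus L$, obtaining a loop $k_n$. By definition, $\mu\cdot y^b$ is the $\mu$-integral of the function $x\mapsto\lim_n\langle y^b,k_n\rangle/t_n$.

For any defining map $F$ we have $2\pi\langle y^b,k_n\rangle=\int_0^{t_n}w_F(\phi^t(x))\,dt+o(1)$. Since $w_F$ is bounded, Birkhoff's ergodic theorem shows that the limit exists almost everywhere, independently of the choices, and that
\begin{equation}\label{eq_int}
2\pi\,\mu\cdot y^b=\int_{M\setminus L}w_F\,d\mu .
\end{equation}

\subsection{Rotation numbers}

Take tubular coordinates $(t,re^{i\theta})$ around $\gamma$, with $t\in\R/T\Z$ the time parameter on $\gamma$. Let $\theta(t)$ be a continuous argument of a non-zero solution of the transverse linearized flow. If $y^b$ is represented near $\gamma$ by $p\,dt+q\,d\theta$, with $p,q\in\R$, one defines
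\[
\rho^{y^b}(\gamma)=\frac{T}{2\pi}\Big(p+q\lim_{t\to+\infty}\frac{\theta(t)}{t}\Big).
\]
The limit is a multiple of a Poincar\'e translation number, so it exists and is the same for all solutions. A change of coordinates, orientation preserving or not, replaces $\theta(t)$ by $\pm\theta(t)+2\pi jt/T+O(1)$ and $[d\theta]$ by $\pm[d\theta]+2\pi j[dt]/T$ for some $j\in\Z$. This leaves $\rho^{y^b}(\gamma)$ unchanged.

We may thus use the coordinates $(t,z=F)$, where $p=0$ and $q=1/2\pi$. Let $\Phi(t)\in\GL$ solve $\dot\Phi=A(t)\Phi$ with $\Phi(0)=I$. The orbit $\gamma$ is {\it hyperbolic} if $\Phi(T)$ has no eigenvalue of modulus one. Arguments of the curves $\Phi(t)z$ solve
\begin{equation}\label{eq_angle}
\dot\theta=e^{i\theta}\wedge A(t)e^{i\theta}.
\end{equation}
Let $\sigma:\R\to\R$ be the map $\theta(0)\mapsto\theta(T)$ of this equation. It is an increasing diffeomorphism, $\sigma(\theta+\pi)=\sigma(\theta)+\pi$, and $4\pi^2\rho^{y^b}(\gamma)=\lim_n\sigma^n(\theta)/n$ for all $\theta$. Consequently
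\begin{equation}\label{eq_sign}
\rho^{y^b}(\gamma)>0\quad\Longleftrightarrow\quad\sigma(\theta)>\theta\ \text{ for all }\theta .
\end{equation}
Indeed, if $\sigma(\theta)\leq\theta$ for some $\theta$ then $\sigma^n(\theta)\leq\theta$ for all $n\geq1$. Otherwise the periodic function $\sigma-\mathrm{id}$ has a positive minimum.

\section{Proof of Theorem~\ref{thm_main}}

Any page of an open book as in (ii) satisfies (i). We prove the other two implications.

\subsection{Turning near the link}

\begin{lemma}\label{lemma_turn}
If (a) holds, there are a defining map $F$ and constants $c,\epsilon>0$ such that $w_F\geq c$ on $\{0<|F|<\epsilon\}$.
\end{lemma}

\begin{proof}
Start with any defining map $F$. It suffices to modify it in a small neighborhood of one component $\gamma$ so that $w_F$ has a positive lower bound near $\gamma$. We first find a path $\Gamma$ from $I$ to $\Phi(T)$ that turns every vector positively.

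By~\eqref{eq_sign} the minimum $m$ of $\sigma-\mathrm{id}$ is positive. Let it be attained at $\theta_0$, and put $N=e^{-im}\Phi(T)$. This matrix acts on arguments by the increasing map $\sigma-m$, which fixes $\theta_0+\pi\Z$ pointwise and moves no point backwards. So it advances each argument by an amount in $[0,\pi)$, and
\[
z\wedge Nz\geq0\qquad\text{for all }z .
\]
The vector $e^{i\theta_0}$ is an eigenvector of $N$ with positive eigenvalue, and $\det N>0$. Hence both eigenvalues are positive, and $N_s=(1-s)I+sN$ lies in $\GL$ for $s\in[0,1]$. Also $N_sz\wedge\partial_sN_sz=z\wedge Nz\geq0$. Choose a smooth non-decreasing function $s:[0,T]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $T$, and set
\[
\Gamma(t)=e^{imt/T}N_{s(t)} .
\]
Then $\Gamma(0)=I$, $\Gamma(T)=\Phi(T)$, and
\begin{equation}\label{eq_positive}
\frac{d}{dt}\arg\big(\Gamma(t)z\big)\geq\frac mT\qquad\text{for all }z\neq0 .
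\end{equation}

Consider $P(t)=\Gamma(t)\Phi(t)^{-1}$. It is a smooth loop $\R/T\Z\to\GL$: since $\Phi(T+t)=\Phi(t)\Phi(T)$, the formula $e^{imt/T}\Phi(t)^{-1}$ gives $P(t)$ for small $t\geq0$ and $P(T+t)$ for small $t\leq0$. It is also contractible. Indeed, $\Gamma(t)e^{i\theta_0}$ and $\Phi(t)e^{i\theta_0}$ both turn by exactly $m$ over $[0,T]$, and $B\mapsto\arg(Be^{i\theta_0})$ is a homotopy equivalence from $\GL$ to the circle. So $\Gamma$ and $\Phi|_{[0,T]}$ are homotopic with fixed endpoints.

Let $P_\lambda$ be a smooth homotopy of loops with $P_0=I$ and $P_1=P$. Let $\lambda:M\to[0,1]$ be a smooth function, supported in the tubular neighborhood and equal to $1$ near $\gamma$. Replace $F$ there by $P_\lambda(t)F$. The result is a defining map, because its zero set is still $L$, its zeros are regular, and its argument is homotopic to $\arg F$. In the new coordinates the linearized flow has solutions $P(t)\Phi(t)z=\Gamma(t)z$ for $t\in[0,T]$. By~\eqref{eq_positive} and~\eqref{eq_speed}, the new angular speed is at least $m/T-O(|z|)$ near $\gamma$.
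\end{proof}

\subsection{Averaging along trajectories}

\begin{lemma}\label{lemma_average}
If (a) and (b) hold, there are a defining map $G$ and $\delta>0$ such that $w_G\geq\delta$ on all of $M\setminus L$.
\end{lemma}

\begin{proof}
Take $F$, $c$ and $\epsilon$ from Lemma~\ref{lemma_turn}. Define a bounded function $g$ on $M$ by $g=w_F$ on $M\setminus L$ and $g=c$ on $L$. If $\mu$ is an invariant Borel probability measure on $M$, its restriction to $M\setminus L$ is zero or a positive multiple of an element of $\Pp_\phi(M\setminus L)$. So (b) and~\eqref{eq_int} give
\begin{equation}\label{eq_mean}
\int_Mg\,d\mu=c\,\mu(L)+\int_{M\setminus L}w_F\,d\mu>0 .
\end{equation}
Let $\chi:[0,\infty)\to[0,1]$ be smooth and non-increasing, equal to $1$ near $0$ and to $0$ on $[\epsilon,\infty)$. The functions
\[
g_n=g-\chi(n|F|)\,(g-c),\qquad n\geq1,
\]
equal $c$ near $L$, so they are smooth on $M$. They increase pointwise to $g$, because $g\geq c$ on $\{|F|<\epsilon\}$.

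We claim that, for some $n$, the average $a_n=\frac1n\int_0^ng_n\circ\phi^t\,dt$ is positive everywhere on $M$. If not, choose $x_n\in M$ with $a_n(x_n)\leq0$, and let $\mu_n$ be the push-forward of the normalized Lebesgue measure on $[0,n]$ by $t\mapsto\phi^t(x_n)$. Since $M$ is compact, a subsequence converges weakly to a probability measure $\mu$. This measure is invariant, as $|\int(u\circ\phi^s-u)\,d\mu_n|\leq2|s|\max|u|/n$ for every continuous $u$. For $j\leq n$ we have $\int g_j\,d\mu_n\leq\int g_n\,d\mu_n=a_n(x_n)\leq0$. Hence $\int g_j\,d\mu\leq0$ for all $j$, and monotone convergence contradicts~\eqref{eq_mean}.

Fix $n$ as in the claim, put $\delta=\min_Ma_n>0$, and define
\[
h=\int_0^n\Big(1-\frac tn\Big)\,g_n\circ\phi^t\,dt\ \in C^\infty(M),\qquad G=e^{ih}F .
\]
Then $G$ is a defining map. Integration by parts gives $Xh=a_n-g_n$, so on $M\setminus L$
\[
w_G=w_F+Xh=(g-g_n)+a_n\geq\delta .\qedhere
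\]
\end{proof}

\subsection{Proof of (iii) $\Rightarrow$ (ii)}

Let $G$ be given by Lemma~\ref{lemma_average}. Along each trajectory in $M\setminus L$, a continuous lift of $\arg G$ has derivative at least $\delta$, and so is a diffeomorphism $\R\to\R$. Thus $X/w_G$ is a complete vector field on $M\setminus L$. Its flow increases $\arg G$ at unit speed, which makes $\arg G:M\setminus L\to\R/2\pi\Z$ a locally trivial fibration. Near a component of $L$ this map is the angle in the tubular coordinates $(t,G)$. So it is an open book decomposition, and its pages
\[
\Sigma_\alpha=G^{-1}\big(e^{i\alpha}[0,\infty)\big)
\]
are compact embedded surfaces with boundary $L$. Their interiors are transverse to $X$, and each trajectory in $M\setminus L$ meets each of them at arbitrarily large positive and negative times. Hence they are global surfaces of section.

The intersection number of a loop with $\Sigma_\alpha$ is the degree of $\arg G$ along it, so $\Sigma_\alpha$ is dual to $y^b$. Lefschetz duality gives $H_2(M,L;\Z)\cong H^1(M\setminus L;\Z)$, and the latter group injects into $H^1(M\setminus L;\R)$. Therefore $\Sigma_\alpha$ has class $b$.

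Finally, $M\setminus L$ is connected. By the homotopy sequence of the fibration, the fibers are connected as soon as $y^b$ takes the value $\pm1$ on some loop. If $L\neq\emptyset$, a meridian is such a loop. If $L=\emptyset$, then $y^b\neq0$, since a real-valued lift of $\arg G$ would have a critical point. So the closed connected Seifert surface representing $b$ does not separate $M$, and some loop crosses it exactly once. \qed

\begin{remark}
The pages are {\it strong} in the sense of~\cite{H}. Their return time is at most $2\pi/\delta$. Moreover $X(\im(e^{-i\alpha}G))\geq\delta|G|$ on $\Sigma_\alpha$, so the angle between $X$ and the page is bounded below by a constant times the distance to $L$.
\end{remark}

\subsection{Proof of (i) $\Rightarrow$ (iii) under assumption (H)}

Let $S$ be as in (i), and let $F$ be given by Lemma~\ref{lemma_PT} for $S$. Along a trajectory in $M\setminus L$, let $\vartheta$ be a continuous lift of $\arg F$. The trajectory is on $S$ exactly when $\vartheta\in2\pi\Z$, and at those times $\dot\vartheta>0$. Thus $\lfloor\vartheta/2\pi\rfloor$ goes up by one at each crossing of $S$ and is constant in between. Crossings occur at arbitrarily large times, so
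\begin{equation}\label{eq_infinity}
\vartheta\to+\infty\quad\text{along every forward trajectory in }M\setminus L .
\end{equation}

\begin{proof}[Proof of (b)]
Let $a:M\setminus L\to[0,2\pi)$ be the Borel branch of $\arg F$, and let $\nu(x)$ be the number of $t\in(0,1]$ with $\phi^t(x)\in S$. By the above,
\[
\int_0^1w_F\circ\phi^t\,dt=2\pi\nu+a\circ\phi^1-a .
\]
Integrating against $\mu\in\Pp_\phi(M\setminus L)$ and using~\eqref{eq_int}, we get $\mu\cdot y^b=\int\nu\,d\mu\geq0$. If this were zero, then by invariance $\nu\circ\phi^n=0$ almost everywhere for all integers $n\geq0$. Almost every forward trajectory would then miss $S$, which is impossible.
\end{proof}

\begin{proof}[Proof of (a)]
Fix a component $\gamma$, with coordinates $(t,z=F)$. Let $\psi$ be the local Poincar\'e map of the disk $\{t=0\}$, so that $D\psi(0)=\Phi(T)$. Follow the trajectory from a small $z\neq0$ to $\psi(z)$, using $t\in[0,T]$ as parameter. By~\eqref{eq_local} it stays at distance $O(|z|)$ from $\gamma$, and $\vartheta$ solves~\eqref{eq_angle} up to an error $O(|z|)$. Gronwall's inequality gives
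\begin{equation}\label{eq_return}
\vartheta|_{t=T}=\sigma(\vartheta|_{t=0})+O(|z|),
\end{equation}
uniformly in $\vartheta|_{t=0}$. For real $z>0$ we may take $\vartheta|_{t=0}=0$, and then $\vartheta|_{t=T}\geq0$. Letting $z\to0$ we obtain $\sigma(0)\geq0$.

Suppose that $\rho^{y^b}(\gamma)\leq0$. By~\eqref{eq_sign} and $\sigma(0)\geq0$, the map $\sigma$ has a fixed point. So $\rho^{y^b}(\gamma)=0$, and $\gamma$ is hyperbolic by (H). We may assume that $\Phi(T)$ has an eigenvalue of modulus less than one. If it does not, replace $(X,F)$ by $(-X,\bar F)$ and reverse the orientation of $S$. This inverts the eigenvalues and replaces $\sigma$ by $\theta\mapsto-\sigma^{-1}(-\theta)$, which still has a fixed point.

By the stable manifold theorem~\cite[\S 6.2]{KH}, a hyperbolic fixed point with an eigenvalue of modulus less than one attracts some other orbit exponentially fast. So there are points $z_n=\psi^n(z_0)\neq0$ and $\kappa\in(0,1)$ with $|z_n|=O(\kappa^{2n})$. Let $\vartheta_n$ be the value of $\vartheta$ when this trajectory passes through $z_n$.

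Choose a fixed point $\theta_0$ of $\sigma$ with $\sigma'(\theta_0)\geq1$. One exists because the periodic function $\sigma-\mathrm{id}$ cannot have negative derivative at all of its zeros. Taylor's formula gives $\sigma(\theta_0-\kappa^n)\leq\theta_0-\kappa^n+O(\kappa^{2n})$. Since $\sigma$ is increasing, \eqref{eq_return} yields a constant $C$, independent of the choice of lift $\vartheta$, such that
\[
\vartheta_n\leq\theta_0-\kappa^n\quad\Longrightarrow\quad\vartheta_{n+1}\leq\theta_0-\kappa^n+C\kappa^{2n}.
\]
Choose $n_0$ with $C\kappa^{n_0}\leq1-\kappa$. For $n\geq n_0$ the last bound is at most $\theta_0-\kappa^{n+1}$. After subtracting a multiple of $2\pi$ from $\vartheta$ we have $\vartheta_{n_0}\leq\theta_0-\kappa^{n_0}$. By induction $\vartheta_n<\theta_0$ for all $n\geq n_0$, contradicting~\eqref{eq_infinity}.
\end{proof}

This completes the proof of Theorem~\ref{thm_main}.

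\begin{remark}
Assumption (H) served only to exclude $\rho^{y^b}(\gamma)=0$. For every flow, (i) implies (b) and $\rho^{y^b}(\gamma)\geq0$ for all components $\gamma\subset L$.
\end{remark}

\end{document}
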